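\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bbm}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\eins}{\mathbbm{1}}
\newcommand{\vr}{\varrho}

\begin{document}
\title{Sharp Schmidt-number criteria from real randomized measurements\\ and their advantage over unitary randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real randomized measurements (RRMs) and partial real randomized measurements (PRRMs) probe a quantum state with random local orthogonal matrices instead of random local unitaries. The known Schmidt-number criterion for this setting cannot certify more than about half of the local dimension $d$. Here, we derive the sharp Schmidt-number bounds on the correlations seen by RRMs and PRRMs. They nearly double the dimensionality certified from the same data. For connected correlators, we prove that in a broad range no criterion based on the second and fourth RRM moments can improve on ours by more than one unit. We then show that orthogonal randomization can outperform unitary randomization of any fixed order. For every $t$, there are states whose local unitary invariants up to degree $t$ equal those of a separable state, while two PRRM moments certify a Schmidt number proportional to $d$. We also construct the required observables in all dimensions.
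\end{abstract}

\maketitle

\section{Introduction}
The Schmidt number counts the local levels that are needed to prepare an entangled state~\cite{terhal}. Randomized measurements (RMs) can bound it without tomography and without a shared reference frame~\cite{elbenrev,cieslinski}. The parties apply independent Haar random unitaries and record the moments
\begin{equation}\label{eq:R}
R^{(t)}=\int dU_A\,dU_B\,\langle U_AM_AU_A^\dagger\otimes U_BM_BU_B^\dagger\rangle_\vr^{\,t}.
\end{equation}

The second and fourth moments reveal bound entanglement~\cite{imai} and the Schmidt number~\cite{wyderka,liu}, as demonstrated in a photonic experiment~\cite{lib}. Other criteria use partial transpose moments~\cite{elbenpt}, reduction moments~\cite{yi}, third-order invariants~\cite{scala}, or realignment moments~\cite{tarabunga}. The optimal use of realignment moments was recently worked out in Ref.~\cite{mallick}. All of these tests evaluate local unitary invariant polynomials of bounded degree. Randomized product projections~\cite{liang2} instead estimate a fidelity, which depends on the alignment of the two frames.

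Liang \emph{et al.}~\cite{liang} restricted the rotations to the orthogonal group. They introduced real randomized measurements (RRMs), which use real observables, and partial real randomized measurements (PRRMs), which use imaginary ones. Their Schmidt-number criterion for RRMs leaves three problems. First, it bounds one block of the correlation matrix by the constant that applies to the whole matrix. As we show, it can therefore never certify more than $\lceil(d+1)/2\rceil$ in local dimension $d$. Second, the observables that it requires were only tested numerically, for $d\le7$. Finally, Ref.~\cite{liang} asks whether RRMs and PRRMs can give stronger entanglement criteria than RMs.

In this paper, we solve these problems. We first characterize the suitable observables in every dimension. Next, we find the sharp Schmidt-number bounds for RRMs, for PRRMs, and for all their weighted combinations. We then prove that the resulting RRM criterion for connected correlators is optimal up to one unit in a broad range. Lastly, we answer the question of Ref.~\cite{liang} with an unbounded separation. It holds against every criterion built from local unitary invariants of bounded degree, including those of Refs.~\cite{imai,wyderka,liu,elbenpt,yi,scala,tarabunga,mallick}.

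\section{Real randomized measurements}
We use the conventions of Ref.~\cite{liang}. A Hermitian operator $X$ is real if $X^\top=X$ and imaginary if $X^\top=-X$. The generalized Gell-Mann matrices (GGMs) $\lambda_1,\dots,\lambda_{d^2-1}$ are traceless and obey $\tr(\lambda_j\lambda_k)=d\delta_{jk}$. The first $L=(d-1)(d+2)/2$ of them are real, and the remaining $\hat L=d(d-1)/2$ are imaginary.

For a two-qudit state $\vr$, set
\begin{equation}
T_{jk}=\langle\lambda_j\otimes\lambda_k\rangle_\vr,\qquad C=T-ab^\top,
\end{equation}
where $a_j=\tr(\vr_A\lambda_j)$ and $b_j=\tr(\vr_B\lambda_j)$. The subscripts $R$ and $I$ select the real-real and imaginary-imaginary blocks of $T$ and $C$, and the corresponding parts of $a$ and $b$. We write $\|\cdot\|_p$ for the Schatten norms and $\|\cdot\|_{\tr}$ for the trace norm. The Schmidt number $\SN(\vr)$ is the least $r$ such that $\vr$ is a mixture of pure states of Schmidt rank at most $r$. The projector onto $\sum_{j=0}^{r-1}|jj\rangle/\sqrt r$ is denoted by $\Phi_r$.

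For a real observable $M$, the RRM moments are
\begin{equation}\label{eq:Q}
Q^{(t)}=\int dO_A\,dO_B\,\langle O_AMO_A^\top\otimes O_BMO_B^\top\rangle_\vr^{\,t},
\end{equation}
with the Haar measure on $\mathrm O(d)$. An imaginary observable $\hat M$ gives the PRRM moments $\hat Q^{(t)}$. We also use the \emph{connected} moments, in which each correlator $\langle X\otimes Y\rangle$ is replaced by $\langle X\otimes Y\rangle-\langle X\rangle\langle Y\rangle$ before the power is taken. They come from the same experimental runs.

\begin{observation}\label{ob:obs}
For every $d\ge2$, there exist a traceless real $M$ and an imaginary $\hat M$ with $\tr M^2=\tr\hat M^2=d$ and
\begin{equation}\label{eq:kurt}
\tr M^4=\frac{d(2d^2+3d-6)}{d^2+d+2},\quad
\tr\hat M^4=\frac{d^2(2d-1)}{d^2-d+4}.
\end{equation}
For any such observables and all states,
\begin{equation}\label{eq:mom}
Q^{(2)}=\frac{\|T_R\|_2^2}{L^2},\quad
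Q^{(4)}=\frac{6\|T_R\|_4^4+3\|T_R\|_2^4}{L^2(L+2)^2}.
\end{equation}
The same formulas hold for PRRMs with $T_I$ and $\hat L$, and for connected moments with $C$ in place of $T$. Given the other conditions, Eq.~(\ref{eq:kurt}) is also necessary.
\end{observation}

The proof and explicit spectra are given in Appendix~\ref{app:A}. The idea of tuning the spectrum of the observable comes from the unitary case~\cite{imai,wyderka}. However, the unitary spectra, which were adopted in Ref.~\cite{liang}, do not carry over exactly. For $d=4$, the observable listed there has $\tr M^4/(\tr M^2)^2\approx0.426$, whereas Eq.~(\ref{eq:kurt}) requires $19/44\approx0.432$. From now on, we use the observables of Observation~\ref{ob:obs}.

\section{Entanglement detection via RRMs and PRRMs}
States with $\SN(\vr)\le r$ obey $\|T\|_{\tr}\le rd-1$~\cite{wyderka,liu}, which extends the de Vicente criterion~\cite{devicente}. The criterion of Ref.~\cite{liang} rests on the consequence $\|T_R\|_{\tr}\le rd-1$. To state the sharp bounds, let $c\in[-1,1]$ and $m=\min\{r,d-r\}$, and define
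\begin{align}
\mu_r(c)&=\begin{cases}r-c,&c\le0,\\[2pt]
\frac12\big[r-c+\sqrt{(r-c)^2+4mc}\,\big],&c\ge0,\end{cases}\label{eq:mu}\\
\beta_r(c)&=d\,\mu_r(c)-(1-c).
\end{align}

\begin{observation}\label{ob:sharp}
Let $1\le r\le d$. If $\SN(\vr)\le r$, then for all $c\in[-1,1]$,
\begin{equation}\label{eq:main}
(1-c)\|T_R\|_{\tr}+(1+c)\|T_I\|_{\tr}\le\beta_r(c).
\end{equation}
For all $d$, $r$, and $c$, a pure state of Schmidt rank at most $r$ attains equality. Moreover,
\begin{multline}\label{eq:conn}
(1-c)\|C_R\|_{\tr}+(1+c)\|C_I\|_{\tr}\\
\le\sqrt{[\beta_r(c)-P_A][\beta_r(c)-P_B]},
\end{multline}
where $P_A=(1-c)|a_R|^2+(1+c)|a_I|^2$, and $P_B$ is defined in the same way from $b$.
\end{observation}

The proof is given in Appendix~\ref{app:B}. The choices $c=\mp1$ give the bounds for the two protocols separately,
\begin{equation}\label{eq:two}
\|T_R\|_{\tr}\le\frac{d(r+1)}2-1,\quad
\|T_I\|_{\tr}\le\frac d2\,\mu_r(1)\le\frac{dr}2 .
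\end{equation}

For $c=0$, Eqs.~(\ref{eq:main}) and (\ref{eq:conn}) follow from known bounds on the full matrices~\cite{wyderka,liu,cmc}. The closest result for $c\neq0$ is due to Park and Youn~\cite{park}. They determined the Schmidt numbers of all states invariant under $O\otimes O$, with the same case distinction at $r=d/2$. For those states, $T_R$ and $T_I$ are multiples of the identity. By twirling, their result constrains the traces of the two blocks of any state. Randomized measurements require the stronger statement about trace norms.

To pass to moments, let $N(Y)$ be the smallest trace norm of a matrix with the same size, $2$-norm, and $4$-norm as $Y$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\|Y\|_{\tr}\ge N(Y)\ge h(Y):=\|Y\|_2^3/\|Y\|_4^2,
\end{equation}
with equality throughout if all nonzero singular values coincide. This step is standard, and $N$ is known in closed form~\cite{imai,wyderka,mallick}. By Observation~\ref{ob:obs}, $N$ and $h$ are measurable for all four blocks in Observation~\ref{ob:sharp}, and either may be substituted for the trace norm. In particular,
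\begin{align}
\SN(\vr)&\ge\tfrac2d\,[N(T_R)+1]-1,\label{eq:cR}\\
\SN(\vr)&\ge\tfrac2d\,N(T_I),\label{eq:cI}\\
\SN(\vr)&\ge\tfrac1d\,[N(T_R)+N(T_I)+1].\label{eq:cRI}
\end{align}

Equation~(\ref{eq:cR}) uses the same two moments as Ref.~\cite{liang}. It amounts to replacing $dx-1$ by $d(x+1)/2-1$ in their boundary function $F_{\min}(x,y)$. Whenever their criterion certifies $\SN(\vr)\ge k$, Eq.~(\ref{eq:cR}) certifies $\SN(\vr)\ge2k-2$. Furthermore, Eq.~(\ref{eq:two}) with $r=d$ shows that every state has $\|T_R\|_{\tr}\le L$. Their bound can thus be violated only for $r<(d+1)/2$, while Eq.~(\ref{eq:cR}) reaches $\SN=d$. Table~\ref{tab} compares the criteria for isotropic states.

\begin{table}[t]
\caption{The state $p\Phi_d+(1-p)\eins/d^2$, for which $T_R=p\eins$ and $T_I=-p\eins$, is certified to have $\SN>r$ when $p$ exceeds the listed value. The last row is the exact threshold~\cite{terhal}.}\label{tab}
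\begin{ruledtabular}
\begin{tabular}{lcc}
Criterion & Threshold & $d=3$, $r=2$\\ \hline
RRMs, Ref.~\cite{liang} & $(rd-1)/L$ & never\\
RRMs, Eq.~(\ref{eq:two}) & $[d(r+1)-2]/(2L)$ & $7/10$\\
PRRMs, Eq.~(\ref{eq:two}) & $\mu_r(1)/(d-1)$ & $(1+\sqrt5)/4$\\
Both, Eq.~(\ref{eq:cRI}) & $(rd-1)/(d^2-1)$ & $5/8$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Optimality of the moment criterion}
A sharp trace-norm bound need not give a sharp moment criterion, since the singular values that minimize $N$ may not belong to any state of low Schmidt number. To limit all possible criteria, one has to construct states with prescribed moments. We do this for the connected RRM moments of orders two and four. For $C_R\neq0$, they are equivalent to the two numbers
\begin{equation}
s=\|C_R\|_2^2/d^2,\qquad n=\|C_R\|_2^4/\|C_R\|_4^4 .
\end{equation}
Here $n\le L$ is an effective rank. We put $g=2h(C_R)/d=2\sqrt{ns}$.

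\begin{observation}\label{ob:opt}
Let $r_*$ be the smallest Schmidt number among all two-qudit states with given values of $s$ and $n$. If $s\le1/2$ and $n>14$, then
\begin{equation}\label{eq:opt}
\lceil g-1+2/d\rceil\le r_*\le\lceil g\rceil .
\end{equation}
\end{observation}

The proof is given in Appendix~\ref{app:B}. The lower bound is our criterion and holds for all $s$ and $n$. The upper bound says that no function of these two moments can certify more than one additional unit. The stated range is wide. Given $s\le1/2$, the condition $n>14$ holds whenever $g\ge6$. For comparison, the maximally entangled state $\Phi_d$ has $s=L/d^2$, which tends to $1/2$ for large $d$.

\section{Comparison with unitary randomization}
With suitable observables, $R^{(2)}$ and $R^{(4)}$ are equivalent to $\|T\|_2$ and $\|T\|_4$~\cite{imai,wyderka}. For real states, $\vr=\vr^\top$, we have $T=T_R\oplus T_I$ and therefore $N(T)\le N(T_R)+N(T_I)$. On such states, Eq.~(\ref{eq:cRI}) is never weaker than the moment criterion of Refs.~\cite{wyderka,liu}. For complex states, RMs also see the two mixed blocks of $T$, and we claim no general ordering.

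The advantage of the orthogonal protocols can be arbitrarily large. The reason is that PRRMs ignore every admixture with $T_I=0$. This class contains white noise, all diagonal states, and all states invariant under the partial transposition of either party. Unitary averaging mixes such noise with the signal.

\begin{observation}\label{ob:sep}
Let $\vr=p\Phi_d+(1-p)\sigma$, where $\sigma$ is a state with $T_I(\sigma)=0$.

(i) The moments $\hat Q^{(2)}$ and $\hat Q^{(4)}$ certify $\SN(\vr)\ge p(d-1)$.

(ii) For $d\ge4$ and $\vr=\frac14\Phi_d+\frac12|00\rangle\langle00|+\frac14\eins/d^2$, the norms $\|T\|_2$ and $\|T\|_4$ equal those of a separable state.

(iii) For every $t$, there are $d_t\in\mathbb N$, $p_t>0$, and a separable state $\sigma$ on $\mathbb C^{d_t}\otimes\mathbb C^{d_t}$ with $T_I(\sigma)=0$ such that the following holds. For all $d\ge d_t$ and $p\le p_t$, there is a separable two-qudit state $\sigma'$ with $f(\vr)=f(\sigma')$ for every local unitary invariant polynomial $f$ of degree at most $t$.
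\end{observation}

The proof is given in Appendix~\ref{app:B}. In (iii), $\sigma$ occupies the first $d_t$ levels of each qudit, and $p_t$ does not depend on $d$. The invariants include $R^{(1)},\dots,R^{(t)}$ for all observables, as well as all partial transpose, reduction, and realignment moments of degree at most $t$. No function of these quantities can show that $\vr$ is entangled. Yet two PRRM moments certify $\SN(\vr)\ge p_t(d-1)$.

This gap has the largest possible order, since $\SN(\vr)\le d$. Also, the bound in (i) cannot be raised by more than one unit, because white noise gives $\SN(\vr)=\lceil pd+(1-p)/d\rceil$~\cite{terhal}.

The states in (iii) depend on $t$, as they must: invariants of all degrees determine a state up to local unitaries~\cite{grassl}. The statement concerns invariant data only. It does not restrict protocols such as classical shadows~\cite{huang} when they are used to estimate frame-dependent quantities.

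\section{Experimental considerations}
Equation~(\ref{eq:cR}) needs no measurements beyond those of Ref.~\cite{liang}. Each $\hat M$ in Appendix~\ref{app:A} is measured in a fixed basis of two-level superpositions, so the random part of the setup remains orthogonal. The quantities $P_A$ and $P_B$ follow from the marginal second moments, which equal $|a_R|^2/L$ and $|a_I|^2/\hat L$ for Alice.

Our criteria make no assumption about the noise. They also remain valid if an unknown, fixed local unitary acts before the random rotations, since this does not change the Schmidt number. Only their strength is affected.

All statements above refer to exact moments. For finite statistics, one can insert a lower confidence bound on $\|Y\|_2$ and an upper one on $\|Y\|_4$ into Eq.~(\ref{eq:holder}). As with RMs, extracting the $4$-norm from Eq.~(\ref{eq:mom}) becomes harder when the effective rank grows. We do not analyze the sample cost here.

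\section{Conclusion}
We determined the sharp Schmidt-number bounds on the correlations accessible to RRMs and PRRMs, and the observables that measure them. The RRM criterion nearly doubles the previously certified dimensionality, and its connected version is optimal up to one unit in the range of Observation~\ref{ob:opt}. PRRMs certify a Schmidt number of order $d$ for states that look separable to all local unitary invariants of a given bounded degree.

Some questions remain open. First, our proof gives no explicit values of $p_t$, and its decay with $t$ is unknown. Second, the exact value of $r_*$, including the range $s>1/2$, is still to be found. Finally, other subgroups of the unitary group may filter other types of noise.

\appendix
\section{Preliminaries and calculation of the moments}\label{app:A}
\subsection{Sums over real and imaginary GGMs}
Let $\mathbb S=\sum_{j,k}|jk\rangle\langle kj|$ and $\Pi=\sum_{j,k}|jj\rangle\langle kk|$. The sum of $G\otimes G$ over an orthonormal basis of the real observables is $(\mathbb S+\Pi)/2$. For the imaginary observables, it is $(\mathbb S-\Pi)/2$. Removing the identity from the first basis gives, for every matrix $Y$,
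\begin{align}
\sum_{j\le L}\lambda_jY\lambda_j&=\frac d2\big[\tr(Y)\eins+Y^\top\big]-Y,\label{eq:sR}\\
\sum_{j>L}\lambda_jY\lambda_j&=\frac d2\big[\tr(Y)\eins-Y^\top\big].\label{eq:sI}
\end{align}
These sums are unchanged by orthogonal changes of basis within each group of GGMs.

\subsection{Proof for observation 1}
Write $OMO^\top=\sum_{j\le L}u_j\lambda_j$, so that $u$ is a random unit vector. We show that its second and fourth moments are those of the uniform distribution on the sphere,
\begin{align}
\overline{u_ju_k}&=\delta_{jk}/L,\nonumber\\
\overline{u_iu_ju_ku_l}&=\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{L(L+2)}.\label{eq:sphere}
\end{align}

Let $q(u)$ be a homogeneous polynomial. Its Haar average $\tilde q(M)$ is an $\mathrm O(d)$-invariant polynomial in $M$, and hence a symmetric polynomial in the eigenvalues. As $\tr M=0$, it is a multiple of $\tr M^2$ in degree two, and a combination of $(\tr M^2)^2$ and $\tr M^4$ in degree four. The same holds in the imaginary case. There, $\hat M$ is orthogonally equivalent to $\bigoplus_jx_j\sigma_y$, with an extra zero for odd $d$, and invariants are symmetric polynomials in the $x_j^2$.

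The uniform measure on the sphere is $\mathrm O(d)$-invariant, so $q$ and $\tilde q$ have the same spherical mean. This mean equals $\tilde q(M)$ whenever $\tr M^4$ equals its own spherical mean. By Eq.~(\ref{eq:sphere}), the latter is
\begin{equation}
\frac1{L(L+2)}\sum_{j,k\le L}\big[2\tr(\lambda_j^2\lambda_k^2)+\tr(\lambda_j\lambda_k\lambda_j\lambda_k)\big].
\end{equation}
Equation~(\ref{eq:sR}) gives $\sum_j\lambda_j^2=L\eins$ and $\sum_j\lambda_j\lambda_k\lambda_j=(d/2-1)\lambda_k$. The mean is thus $d(2L+d/2-1)/(L+2)$. In the imaginary case, Eq.~(\ref{eq:sI}) gives $\hat L\eins$ and $(d/2)\lambda_k$, so the mean is $d(2\hat L+d/2)/(\hat L+2)$. These are the values in Eq.~(\ref{eq:kurt}).

The correlator equals $u^\top T_Rv$, where $v$ is an independent copy of $u$. The connected correlator equals $u^\top C_Rv$. Averaging with Eq.~(\ref{eq:sphere}) yields Eq.~(\ref{eq:mom}) and its variants.

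For necessity, let $\nu$ be the Haar average of $u^{\otimes4}$ and $\nu_0$ its spherical average. For small $\epsilon$, the state $(\eins+\epsilon M\otimes M)/d^2$ has $Q^{(4)}=\epsilon^4|\nu|^4$, while Eq.~(\ref{eq:mom}) predicts $\epsilon^4|\nu_0|^4$. Since $\nu\cdot\nu_0=|\nu_0|^2=3/[L(L+2)]$, agreement forces $\nu=\nu_0$. The quartic form $\tr M^4$ is constant on the orbit of $M$, so it must then equal its spherical mean. The argument for $\hat M$ is identical.

For existence, let $\ell=\lfloor d/2\rfloor$, and let $\kappa d^2$ be the required value in Eq.~(\ref{eq:kurt}). Take $M=\bigoplus_{j=1}^\ell\sqrt{dw_j/2}\,\sigma_z$, padded with a zero for odd $d$. For $\hat M$, use $\sigma_y$ instead. We need a probability vector $w$ with $\sum_jw_j^2=2\kappa$. For $d=2,3$, we have $2\kappa=1$ and take $w_1=1$. For $d\ge4$, take
\begin{equation}
w_1=\frac{1+(\ell-1)\delta}\ell,\quad w_{j>1}=\frac{1-\delta}\ell,\quad\delta^2=\frac{2\kappa\ell-1}{\ell-1}.
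\end{equation}
This works if $1/\ell\le2\kappa\le1$. In both cases, the upper bound reduces to $(d-2)(d-3)\ge0$. The lower bound follows from $\kappa(d-1)\ge1$, which reduces to $(d-3)(d^2+3d-2)\ge0$ for $M$ and to $(d-3)(d+1)\ge0$ for $\hat M$. \qed

\section{Proofs of the Schmidt-number results}\label{app:B}
\subsection{Proof for observation 2}
\begin{lemma}\label{lem:max}
The maximum of $(\tr\alpha)^2-c\,\tr(\alpha\alpha^\top)$ over all $d\times d$ matrices $\alpha\ge0$ with $\tr\alpha^2=1$ and rank at most $r$ is $\mu_r(c)$.
\end{lemma}
\begin{proof}
For $c\le0$, use $(\tr\alpha)^2\le r$ and $\tr(\alpha\alpha^\top)\le1$. A normalized real projector of rank $r$ attains both bounds.

Let $c>0$, and let $x_1\ge\dots\ge x_d$ be the eigenvalues of $\alpha$. They are also the eigenvalues of $\alpha^\top$, so $\tr(\alpha\alpha^\top)=\sum_{i,j}D_{ij}x_ix_j$ with a doubly stochastic $D$. Birkhoff's theorem and the rearrangement inequality give $\tr(\alpha\alpha^\top)\ge\sum_ix_ix_{d+1-i}$. Since $x_i=0$ for $i>r$, the objective is at most
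\begin{equation}
\Big(\sum_{i=1}^rx_i\Big)^2-c\sum_{i=m+1}^rx_ix_{d+1-i}.
\end{equation}
This is a quadratic form on $\mathbb R^r$. The vectors that are constant on $\{1,\dots,m\}$ and on $\{m+1,\dots,r\}$ form an invariant subspace. On it, the form has the matrix
\begin{equation}
\begin{pmatrix}m&\sqrt{m(r-m)}\\ \sqrt{m(r-m)}&r-m-c\end{pmatrix},
\end{equation}
where a row and column are dropped if the corresponding index set is empty. Its largest eigenvalue is $\mu_r(c)\ge1$. On the orthogonal complement, the eigenvalues lie in $\{0,\pm c\}$. This proves the upper bound.

For attainment, let $E$ project onto the vectors $|2j\rangle+i|2j+1\rangle$ with $0\le j<m$. Let $E'$ project onto the levels $2m,\dots,m+r-1$, which exist because $m+r\le d$. Then $E$, $E^\top$, and $E'$ are mutually orthogonal. For $\alpha=xE+yE'$, the objective is $[mx+(r-m)y]^2-c(r-m)y^2$. This is the form above, whose top eigenvector can be chosen with $x,y\ge0$.
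\end{proof}

Put $w_j=1-c$ for $j\le L$ and $w_j=1+c$ for $j>L$. For $\alpha$ as in Lemma~\ref{lem:max}, Eqs.~(\ref{eq:sR}) and (\ref{eq:sI}) give
\begin{align}
\sum_jw_j\tr(\lambda_j\alpha\lambda_j\alpha)
&=d\big[(\tr\alpha)^2-c\,\tr(\alpha\alpha^\top)\big]-(1-c)\nonumber\\
&\le\beta_r(c).\label{eq:local}
\end{align}

Consider a pure state $|\psi\rangle=\sum_is_i|e_i\rangle|f_i\rangle$ in Schmidt form, and set $\alpha=\sqrt{\psi_A}$ and $\gamma=\sqrt{\psi_B}$. For Hermitian $X$ and $Y$, the Cauchy--Schwarz inequality gives
\begin{align}
\langle X\otimes Y\rangle_\psi&=\sum_{i,k}s_is_k\langle e_i|X|e_k\rangle\langle f_i|Y|f_k\rangle\nonumber\\
&\le\sqrt{\tr(X\alpha X\alpha)\,\tr(Y\gamma Y\gamma)}.\label{eq:cs}
\end{align}

Now let $\vr=\sum_lp_l\psi_l$ with Schmidt ranks at most $r$. By the singular value decomposition, we can rotate the GGMs within each group to bases $A_j$ and $B_j$ for which the numbers $\langle A_j\otimes B_j\rangle_\vr$ are the singular values of $T_R$ and $T_I$. Equation~(\ref{eq:cs}) and a second use of the Cauchy--Schwarz inequality bound the left side of Eq.~(\ref{eq:main}) by $\sqrt{Z_AZ_B}$, where
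\begin{equation}
Z_A=\sum_{l,j}p_lw_j\tr(A_j\alpha_lA_j\alpha_l),
\end{equation}
and $Z_B$ is defined likewise. By Eq.~(\ref{eq:local}), $Z_A,Z_B\le\beta_r(c)$. This proves Eq.~(\ref{eq:main}).

For Eq.~(\ref{eq:conn}), we center the observables, as in Refs.~\cite{zhang,cmc}. Choose the bases for $C_R$ and $C_I$, and replace $A_j$ by $A_j-\langle A_j\rangle_\vr\eins$ and $B_j$ by $B_j-\langle B_j\rangle_\vr\eins$. Since $\sum_lp_l\alpha_l^2=\vr_A$, this lowers $Z_A$ by $\sum_jw_j\langle A_j\rangle_\vr^2=P_A$. In the same way, $Z_B$ is lowered by $P_B$.

For sharpness, take a maximizer $\alpha$ from Lemma~\ref{lem:max} and the state $\sum_{j,k}\alpha_{jk}|jk\rangle$. It has Schmidt rank at most $r$ and satisfies $\langle X\otimes Y\rangle=\tr(\alpha X\alpha Y^\top)$. By Eq.~(\ref{eq:local}),
\begin{equation}
(1-c)\tr T_R-(1+c)\tr T_I=\beta_r(c).
\end{equation}
As $|\tr Y|\le\|Y\|_{\tr}$, Eq.~(\ref{eq:main}) is an equality. \qed

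\subsection{Proof for observation 3}
Equation~(\ref{eq:conn}) with $c=-1$ implies $h(C_R)\le d(r+1)/2-1$, which is the lower bound.

For the upper bound, note that $z\sigma+(1-z)\sigma_A\otimes\sigma_B$ has the connected matrix $zC(\sigma)$ for $z\in[0,1]$. Its Schmidt number is at most $\SN(\sigma)$. It therefore suffices to find a state $\sigma$ with $\SN(\sigma)\le\lceil g\rceil$, $n(\sigma)=n$, and $s(\sigma)\ge s$. At fixed $n$, the last condition is equivalent to $g(\sigma)\ge g$.

We view $C_R/d$ as the covariance form $\langle X\otimes Y\rangle-\langle X\rangle\langle Y\rangle$ on real symmetric matrices with the inner product $\tr(XY)$. Including the identity only adds a zero singular value. Let $K_k$ be the projector onto the traceless real symmetric matrices supported on the first $k$ levels. Its rank is $L_k=(k-1)(k+2)/2$.

For $r\le k$, let $\omega_{k,r}$ be the average of $\Phi_r$ over $O\otimes O$, where $O\in\mathrm O(k)$ acts on these levels. This state has Schmidt number at most $r$ and marginals $\eins_k/k$. Its covariance form is symmetric and $\mathrm O(k)$-invariant, and hence equals $\theta_{k,r}K_k$. The trace of the form is $\langle\mathbb S+\Pi\rangle/2-1/k$, so
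\begin{equation}
L_k\theta_{k,r}=\frac{r+1}2-\frac1k,\qquad\frac2{k(k+2)}\le\theta_{k,r}\le\frac1k .
\end{equation}
The two bounds are the values at $r=1$ and $r=k$.

Since $14=L_5<n\le L_d$, we can fix $k$ with $5\le k<d$ and $L_k<n\le L_{k+1}$. Consider
\begin{equation}
\sigma_q=(1-q)\,\omega_{k,r}+q\,\omega_{k+1,r'},\qquad q\in[0,1],
\end{equation}
and write $\theta=\theta_{k,r}$ and $\theta'=\theta_{k+1,r'}$. The covariance form of $\sigma_q$ is
\begin{equation}
(1-q)\theta K_k+q\theta'K_{k+1}+q(1-q)|\Delta)(\Delta|,
\end{equation}
where $\Delta=\eins_k/k-\eins_{k+1}/(k+1)$. The matrix $\Delta$ lies in the range of $K_{k+1}-K_k$ and has squared norm $1/[k(k+1)]\le\theta$.

The eigenvalues $\xi_i$ of this form are therefore $x=(1-q)\theta+q\theta'\le1/k$ with multiplicity $L_k$, and $k+1$ further values in $[q\theta',x]$. The rest vanish. The effective rank $n(\sigma_q)$ runs continuously from $L_k$ to $L_{k+1}$, so we can choose $q$ with $n(\sigma_q)=n$. There are two cases.

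(a) If $\lceil g\rceil\le k$, take $r=r'=\lceil g\rceil$. Using $\sum_i\xi_i^4\le x^2\sum_i\xi_i^2$ and $\xi(1-\xi/x)\le x/4$, we find
\begin{align}
\frac{g(\sigma_q)}2&\ge\sum_i\frac{\xi_i^2}x\ge\sum_i\xi_i-\frac{(k+1)x}4\nonumber\\
&\ge\frac{r+1}2-\frac1k-\frac{k+1}{4k}\ge\frac r2,
\end{align}
where the last step uses $k\ge5$. Thus $g(\sigma_q)\ge g$.

(b) If $\lceil g\rceil\ge k+1$, take $r=k$ and $r'=k+1$. Then $\theta=1/k$ and $\theta'=1/(k+1)$. With $y=q\theta'$, we have $kx+y=1$ and $s(\sigma_q)\ge L_kx^2+(k+1)y^2$. The Cauchy--Schwarz inequality gives
\begin{equation}
\frac1{s(\sigma_q)}\le\frac{k^2}{L_k}+\frac1{k+1}\le2 .
\end{equation}
The last step is equivalent to $k^2-3k-2\ge0$. Thus $s(\sigma_q)\ge1/2\ge s$.

In both cases, $\SN(\sigma_q)\le\lceil g\rceil$. \qed

\subsection{Proof for observation 4}
(i) We have $T_I(\vr)=-p\eins$, so $N(T_I)=p\hat L$. Equation~(\ref{eq:cI}) gives the claim.

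(ii) The singular values of $T$ are $z=(2d-1)/4$, once, and $1/4$, with multiplicity $d^2-2$. Put $S_2=\|T\|_2^2$ and $S_4=\|T\|_4^4$. For $d\ge4$,
\begin{equation}
S_2\le z^2+d^2/16\le\tfrac{65}{49}z^2,
\end{equation}
and hence $S_4\le S_2^2\le2S_4$. So there are $\xi,\eta\ge0$ with $\xi^2+\eta^2=S_2$ and $\xi^4+\eta^4=S_4$. They satisfy
\begin{equation}
(\xi+\eta)^2\le2S_2\le(5d^2-4d+1)/8\le(d-1)^2 .
\end{equation}
The Bloch vectors of $|0\rangle$ and $|+\rangle=\sum_j|j\rangle/\sqrt d$ are orthogonal and have squared length $d-1$. Mix $|00\rangle$ and $|{+}{+}\rangle$ with weights $\xi/(d-1)$ and $\eta/(d-1)$, and fill up with white noise. The result is separable, and its correlation matrix has the singular values $\xi$ and $\eta$ and otherwise zeros.

(iii) For a permutation $\tau\in S_k$, let $V_\tau$ be the permutation operator for which $\tr[V_\tau(A_1\otimes\dots\otimes A_k)]$ is the product of $\tr(A_iA_{\tau(i)}A_{\tau^2(i)}\cdots)$ over the cycles of $\tau$. For $\pi=(\pi_A,\pi_B)\in S_k\times S_k$, define
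\begin{equation}
f_\pi(X)=\tr\big[(V_{\pi_A}\otimes V_{\pi_B})X^{\otimes k}\big].
\end{equation}
By Schur--Weyl duality, these functions span the local unitary invariant polynomials that are homogeneous of degree $k$~\cite{grassl}. They are unchanged when $X$ is embedded in a larger dimension. They depend only on the class of $\pi$ under simultaneous conjugation.

Call $\pi$ \emph{connected} if $\pi_A$ and $\pi_B$ generate a transitive group. Every $f_\pi$ is a product of connected ones. Suppose that $X=\bigoplus_iX_i$, where the $X_i$ are supported on $\mathcal H_i\otimes\mathcal H_i$ with mutually orthogonal $\mathcal H_i$. Then, for connected $\pi$,
\begin{equation}\label{eq:add}
f_\pi(X)=\sum_if_\pi(X_i).
\end{equation}
Indeed, a term in the expansion of $X^{\otimes k}$ contributes only if its block labels are constant along all cycles of $\pi_A$ and $\pi_B$.

Let $\mathcal N$ be the real space of Hermitian operators on $\mathbb C^t\otimes\mathbb C^t$ with $T_I=0$. The key point is that this restriction creates no relations among the invariants.

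\begin{lemma}\label{lem:ind}
The functions $f_\pi$ with $1\le k\le t$, one for each class, are linearly independent on $\mathcal N$.
\end{lemma}
\begin{proof}
By homogeneity, we can fix $k$. Suppose that $\sum_\pi c_\pi f_\pi$ vanishes on $\mathcal N$, with $c_\pi$ constant on classes. The complex span of $\mathcal N$ contains $A\otimes B$ whenever $A=A^\top$ or $B=B^\top$. Polarization therefore gives
\begin{equation}\label{eq:pol}
\sum_{\pi'}c_{\pi'}\,\tr\Big[V_{\pi'_A}\bigotimes_iA_i\Big]\,\tr\Big[V_{\pi'_B}\bigotimes_iB_i\Big]=0,
\end{equation}
provided that for each $i$ at least one of $A_i$ and $B_i$ is symmetric.

Fix $\pi$, and list the cycles of length at least two of both $\pi_A$ and $\pi_B$. Every index lies in at most two listed cycles, so any $l$ of them cover at least $l$ indices. By Hall's theorem~\cite{hall}, the listed cycles have distinct representatives. Let $\Omega$ be the set of representatives of the cycles of $\pi_A$. Then $\Omega$ meets every listed cycle of $\pi_A$, and its complement meets every listed cycle of $\pi_B$.

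Label a basis of $\mathbb C^t$ by $1,\dots,t$. Set $A_i=|i\rangle\langle\pi_A(i)|$ if $i\in\Omega$ or $\pi_A(i)=i$. Otherwise, set $A_i=|i\rangle\langle\pi_A(i)|+|\pi_A(i)\rangle\langle i|$. Define $B_i$ in the same way from $\pi_B$ and the complement of $\Omega$. For each $i$, one of $A_i$ and $B_i$ is symmetric. We claim that
\begin{equation}\label{eq:delta}
\tr\Big[V_\tau\bigotimes_iA_i\Big]=\delta_{\tau,\pi_A}.
\end{equation}

To see this, expand each $A_i$ into matrix units $|x_i\rangle\langle y_i|$. Call $|i\rangle\langle\pi_A(i)|$ the forward unit and its transpose the backward unit. A term equals one if $y_i=x_{\tau(i)}$ for all $i$, and zero otherwise. In a nonzero term, each label thus occurs equally often in kets and in bras.

If $\pi_A(i)\neq i$, the label $\pi_A(i)$ occurs only in the factors $i$ and $\pi_A(i)$. These two factors must then be both forward or both backward. So each listed cycle of $\pi_A$ has a single orientation, which is forward because the cycle meets $\Omega$. The condition $y_i=x_{\tau(i)}$ now reads $\pi_A(i)=\tau(i)$, which proves Eq.~(\ref{eq:delta}).

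The same holds for the $B_i$. Hence Eq.~(\ref{eq:pol}) reduces to $c_\pi=0$.
\end{proof}

The remaining argument adapts the disjoint-union method that Erd\H os, Lov\'asz, and Spencer used for subgraph densities~\cite{els}. On Hermitian operators, the complex conjugate of $f_\pi$ is $f_{\pi^{-1}}$. List the connected invariants of degree at most $t$, one for each class, and replace each conjugate pair by its real and imaginary parts. This gives real polynomials $F=(F_1,\dots,F_J)$ of degrees $k_j\ge1$. They are linearly independent on $\mathcal N$, they obey Eq.~(\ref{eq:add}), and they determine all invariants of degree at most $t$. One of them is the trace.

All operators near $\eins\in\mathcal N$ are separable~\cite{zyczkowski}. Polynomials that are linearly independent on $\mathcal N$ remain so on any nonempty open subset. We can therefore choose separable positive operators $\sigma_1,\dots,\sigma_J\in\mathcal N$ such that the vectors $F(\sigma_i)$ form a basis of $\mathbb R^J$. A common rescaling preserves this property and gives $\sum_i\tr\sigma_i=1$.

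Place the $\sigma_i$ on disjoint sets of $t$ levels, let $d_t=Jt$, and define $\sigma(x)=\bigoplus_ix_i\sigma_i$ for $x_i>0$. These operators are separable. They have $T_I=0$, because the restriction of an imaginary observable to a set of levels is imaginary. By Eq.~(\ref{eq:add}),
\begin{equation}
F_j(\sigma(x))=\sum_ix_i^{k_j}F_j(\sigma_i).
\end{equation}
At $x=(1,\dots,1)$, the Jacobian has the entries $k_jF_j(\sigma_i)$ and is invertible. Put $\sigma=\sigma(1,\dots,1)$. By the inverse function theorem, there is an $\epsilon>0$ such that every vector within $\epsilon$ of $F(\sigma)$ in the maximum norm equals $F(\sigma(x))$ for some positive $x$.

Finally, let $d\ge d_t$ and $\vr=p\Phi_d+(1-p)\sigma$. Since $V_{\pi_A}\otimes V_{\pi_B}$ is unitary,
\begin{equation}
|F_j(\vr)-F_j(\sigma)|\le\|\vr^{\otimes k_j}-\sigma^{\otimes k_j}\|_{\tr}\le2tp .
\end{equation}
This bound is independent of $d$. For $p\le p_t:=\min\{1,\epsilon/(2t)\}$, we obtain $F(\vr)=F(\sigma(x))$ for some positive $x$. The operator $\sigma'=\sigma(x)$ is separable, and it is normalized because the trace is among the $F_j$. \qed

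\begin{thebibliography}{99}
\bibitem{terhal} B.~M. Terhal and P. Horodecki, Phys. Rev. A \textbf{61}, 040301(R) (2000).
\bibitem{elbenrev} A. Elben \emph{et al.}, Nat. Rev. Phys. \textbf{5}, 9 (2023).
\bibitem{cieslinski} P. Cie\'sli\'nski \emph{et al.}, Analysing quantum systems with randomised measurements, arXiv:2307.01251.
\bibitem{imai} S. Imai, N. Wyderka, A. Ketterer, and O. G\"uhne, Phys. Rev. Lett. \textbf{126}, 150501 (2021).
\bibitem{wyderka} N. Wyderka and A. Ketterer, PRX Quantum \textbf{4}, 020325 (2023).
\bibitem{liu} S. Liu, Q. He, M. Huber, O. G\"uhne, and G. Vitagliano, PRX Quantum \textbf{4}, 020324 (2023).
\bibitem{lib} O. Lib \emph{et al.}, Experimental certification of high-dimensional entanglement with randomized measurements, arXiv:2412.04643.
\bibitem{elbenpt} A. Elben \emph{et al.}, Phys. Rev. Lett. \textbf{125}, 200501 (2020).
\bibitem{yi} C. Yi, X. Li, and H. Zhu, Certifying entanglement dimensionality by $k$-reduction moments, arXiv:2501.15360.
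\bibitem{scala} G. Scala, C.~C. Mattiacci, D. Pietryka, and G. Sarbicki, Finite-size entanglement certification via third-order local randomized measurements, arXiv:2604.13165.
\bibitem{tarabunga} P.~S. Tarabunga and T. Haug, Quantifying mixed-state entanglement via partial transpose and realignment moments, arXiv:2507.13840.
\bibitem{mallick} B. Mallick, A. Gulati, and I. Nechita, Optimal entanglement criteria from trace invariants, arXiv:2609.29471.
\bibitem{liang2} J.-M. Liang, S. Liu, S.-M. Fei, and Q. He, Detecting high-dimensional entanglement by randomized product projections, arXiv:2501.01088.
\bibitem{liang} J.-M. Liang, S. Imai, S. Liu, S.-M. Fei, O. G\"uhne, and Q. He, Real randomized measurements for analyzing properties of quantum states, arXiv:2411.06013.
\bibitem{devicente} J.~I. de Vicente, Quantum Inf. Comput. \textbf{7}, 624 (2007).
\bibitem{cmc} S. Liu, M. Fadel, Q. He, M. Huber, and G. Vitagliano, Quantum \textbf{8}, 1236 (2024).
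\bibitem{park} S.-J. Park and S.-G. Youn, $k$-positivity and Schmidt number under orthogonal group symmetries, arXiv:2306.00654.
\bibitem{grassl} M. Grassl, M. R\"otteler, and T. Beth, Phys. Rev. A \textbf{58}, 1833 (1998).
\bibitem{huang} H.-Y. Huang, R. Kueng, and J. Preskill, Nat. Phys. \textbf{16}, 1050 (2020).
\bibitem{zhang} C.-J. Zhang, Y.-S. Zhang, S. Zhang, and G.-C. Guo, Phys. Rev. A \textbf{77}, 060301(R) (2008).
\bibitem{hall} P. Hall, J. London Math. Soc. \textbf{10}, 26 (1935).
\bibitem{els} P. Erd\H os, L. Lov\'asz, and J. Spencer, Strong independence of graphcopy functions, in \emph{Graph Theory and Related Topics} (Academic Press, New York, 1979), p.~165.
\bibitem{zyczkowski} K. \.Zyczkowski, P. Horodecki, A. Sanpera, and M. Lewenstein, Phys. Rev. A \textbf{58}, 883 (1998).
\end{thebibliography}
\end{document}
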